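\documentclass{amsart}
\usepackage{amssymb,amsmath,amscd,enumerate}

\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\bsx}{{\boldsymbol x}}
\newcommand{\bsy}{{\boldsymbol y}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\vf}{\varphi}
\newcommand{\dd}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\lot}{\otimes^{\mathbf L}}
\newcommand{\aq}[4]{\operatorname{D}_{#1}(#2|#3;#4)}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf RHom}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\edim}{edim}
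\DeclareMathOperator{\fd}{fd}

\theoremstyle{plain}
\newtheorem*{first}{Theorem I}
\newtheorem*{second}{Theorem II}
\newtheorem*{third}{Theorem III}
\theoremstyle{definition}
\newtheorem*{exa}{Example}
\theoremstyle{remark}
\newtheorem*{problem}{Problem}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Relative Frobenius homomorphisms]
{Relative Frobenius homomorphisms\\ of finite flat dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Radu and Andr\'e proved that a homomorphism of noetherian rings of prime characteristic is regular when its relative Frobenius map is flat. We prove that finite flat dimension of the relative Frobenius map suffices. This was known only when the homomorphism itself has finite flat dimension. We also obtain a version with coefficients in a finite module, for both flat and injective dimension. The same method shows that a noetherian ring is locally complete intersection if it has a faithfully flat algebra, noetherian or not, whose cotangent complex has finite flat dimension.

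\section*{Introduction}

All rings in this paper are commutative. Fix a prime $p$, a power $q=p^e$ with $e\ge1$, and a map $\vf\colon R\to S$ of noetherian $\BF_p$-algebras.

Write $R'$ for the ring $R$ viewed as an $R$-algebra through $r\mapsto r^q$, and define $S'$ in the same way. The \emph{relative Frobenius homomorphism} of $\vf$ is the map
\[
\Phi\colon A=S\otimes_RR'\longrightarrow S'\,,\qquad \Phi(s\otimes r)=s^q\vf(r)\,.
\]
When $R=\BF_p$ it is the $e$th power of the Frobenius endomorphism of $S$. For an $S$-module $M$, we write $M'$ for the same module over the ring $S'=S$, and let $A$ act on it through $\Phi$. We say that $\Phi$ is \emph{locally of finite flat dimension} if $\fd_A(S'_\fn)<\infty$ for all $\fn\in\Spec S$. The map $\vf$ is called \emph{regular} when it is flat and its fibers are geometrically regular.

Frobenius maps detect regularity, both of rings and of homomorphisms:
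\begin{enumerate}[{\rm(A)}]
\item
A local ring $S$ is regular if and only if its Frobenius endomorphism is flat (Kunz \cite{Ku}), if and only if that map has finite flat dimension (Rodicio \cite{Ro}).
\item
In (A) it suffices that some non-zero finite module has finite flat dimension or finite injective dimension for the action through Frobenius (Avramov, Hochster, Iyengar, and Yao \cite{AHIY}).
\item
$\vf$ is regular if and only if $\Phi$ is flat (Radu \cite{Ra}, Andr\'e \cite{An2}, \cite{An3}).
\end{enumerate}

Statement (C) is the relative form of Kunz's theorem, and flatness of $\vf$ is part of its conclusion. Relative forms of Rodicio's theorem have needed an extra hypothesis. Dumitrescu \cite[(2.13)]{Du} proved in 1996:
\begin{enumerate}[{\rm(A)}]
\item[{\rm(D)}]
If $\vf$ is flat and $\Phi$ has finite flat dimension, then $\vf$ is regular.
\end{enumerate}
This result was extended in several directions in \cite{DI}, \cite{Ma}, \cite{ABM}. For $F$-finite local rings, McDonald \cite{Mc} weakened flatness of $\vf$ to the condition $\fd_RS<\infty$. Judd \cite{Ju} asks for a relative form of (B), and obtains one for finite flat maps of $F$-finite local rings. The general case has remained open.

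\begin{problem}
Do Rodicio's theorem and (B) hold for an arbitrary homomorphism $\vf$?
\end{problem}

For Rodicio's theorem the answer is positive.

\begin{first}
For a homomorphism $\vf\colon R\to S$ of noetherian $\BF_p$-algebras the following conditions are equivalent.
\begin{enumerate}[{\quad\rm(i)}]
\item $\vf$ is regular.
\item $\Phi$ is flat.
\item $\Phi$ is locally of finite flat dimension.
\item There is a finite $S$-module $M$ with $\Supp_SM=\Spec S$, such that for each $\fn\in\Spec S$ the $A$-module $M'_\fn$ has finite flat dimension or finite injective dimension.
\end{enumerate}
\end{first}

The rings need not be $F$-finite or excellent, and $A$ is not assumed to be noetherian. Theorem I follows from a local result, which shows that (B) holds for homomorphisms after the kernel of the Frobenius map of $R$ is factored out.

\begin{second}
Let $\vf\colon(R,\fm,k)\to S$ be a local homomorphism of noetherian local $\BF_p$-algebras, let $\kappa$ be the residue field of the local ring $A$, and set $\fr=\{r\in R\mid r^q=0\}$. Assume that some finite $S$-module $M\ne0$ satisfies
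\[
\Tor^A_i(\kappa,M')=0\ \text{ for all }i\gg0
\qquad\text{or}\qquad
\Ext_A^i(\kappa,M')=0\ \text{ for all }i\gg0\,.
\]
Then $S/\fm S$ is geometrically regular over $k$, and $S/\fr S$ is flat over $R/\fr$.

Furthermore, $\vf$ is flat in each of the following cases.
\begin{enumerate}[{\quad\rm(a)}]
\item $R$ is reduced.
\item $\fd_RS<\infty$.
\item $\Supp_SM=\Spec S$.
\end{enumerate}
\end{second}

The ideal $\fr$ cannot be omitted, so the literal analogue of (B) is false.

\begin{exa}
Set $R=k[[x,y]]/(y^2)$, $S=R/(xy)$, and $M=R/(x)$. As $(xy)^q=0$, we have $A=R'$, and $M'$ is the module $R/(x)$ over the Gorenstein ring $R$. Its flat dimension and its injective dimension are finite, but $R\to S$ is not flat. Here $\fr=(y)$ and $R/\fr=S/\fr S$.
\end{exa}

The example also shows the difficulty in Theorem I. Without a flatness hypothesis the ring $A$ forgets part of $\vf$, and hypotheses on $\Phi$ do not pass to the fibers. We therefore use the hypothesis on $M$ twice. The first use shows that the part forgotten is a nilpotent ideal, and the second shows that this ideal is zero.

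The first step rests on an injectivity theorem for $\Tor_2$ modulo products. For maps of finite flat dimension between noetherian local rings it is due to Avramov \cite{Av1}, \cite{Av2}; a version for non-noetherian rings underlies the work of Alvite, Barral, and Majadas \cite{ABM}. The idea of combining it with the vanishing of Frobenius on Andr\'e-Quillen homology appears in Majadas \cite{Ma}, for Tor-independent algebras. We need the theorem for arbitrary local rings and with coefficients in a module, so we prove it in that form.

Combined with a theorem of Briggs and Iyengar \cite{BI}, the same injectivity gives a Kunz-type criterion for complete intersections. Bhatt, Iyengar, and Ma \cite{BIM} characterize $p$-adically complete regular rings by the existence of faithfully flat perfectoid algebras. For complete intersections, that role is played by the quasiregular semiperfectoid rings of \cite{BMS}. We write $\aq nSR-$ for the Andr\'e-Quillen homology functors.

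\begin{third}
For a noetherian ring $R$, of any characteristic, the following conditions are equivalent.
\begin{enumerate}[{\quad\rm(i)}]
\item $R$ is locally complete intersection.
\item Some faithfully flat $R$-algebra $S$ has $\aq nS\BZ-=0$ for all $n\gg0$.
\end{enumerate}
When $R$ is $p$-adically complete they are also equivalent to
\begin{enumerate}[{\quad\rm(i)}]
\item[{\rm(iii)}] There is a $p$-completely faithfully flat map from $R$ to a quasiregular semiperfectoid ring.
\end{enumerate}
\end{third}

If $S$ is noetherian, then (ii) implies (i) by results of Avramov \cite{Av1}, \cite{Av4}. The covers considered in \cite[\S4]{BMS} are subject to a condition on the relative cotangent complex, and (iii) shows that flatness alone suffices. A different criterion, by perfectoid algebras of finite complete intersection flat dimension, is given in \cite{ABM}.

Section \ref{Divided} contains the injectivity theorem, and Section \ref{Degree one} translates it into Andr\'e-Quillen homology. Theorem II is proved in Section \ref{Local}. Section \ref{Descent} treats the local form of Theorem III. The global statements, Theorems I and III, are deduced in Section \ref{Global}.

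\section{Divided powers in Tor}
\label{Divided}

In this section and the next, local rings are not assumed to be noetherian.

\begin{chunk}
Let $(A,\fa,\kappa)$ be a local ring and $\lambda$ an extension field of $\kappa$. We set
\[
\pi_2(A;\lambda)=\frac{\Tor_2^A(\kappa,\lambda)}{\Tor_1^A(\kappa,\lambda)\cdot\Tor_1^A(\kappa,\lambda)}\,.
\]
By change of rings, a local homomorphism $\alpha\colon A\to(B,\fb,\lambda)$ induces a $\lambda$-linear map
\[
\pi_2(\alpha)\colon\pi_2(A;\lambda)\longrightarrow\pi_2(B;\lambda)\,.
\]
\end{chunk}

\begin{chunk}
We use standard constructions from \cite[Ch.~1]{GL} and \cite[\S6]{Av3}. A \emph{Tate resolution} of $\kappa$ is a DG algebra resolution $F=A\langle X\rangle$, obtained by adjoining sets $X_n$ of variables of degree $n\ge1$. These sets may be infinite. The variables of odd degree are exterior, and those of even degree are divided power variables. Each element $u$ of positive even degree has divided powers $u^{(j)}$, and $\dd(u^{(j)})=\dd(u)u^{(j-1)}$. We let $AX_n$ denote the free module with basis $X_n$.

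A \emph{$\Gamma$-derivation} of degree $-2$ is an $A$-linear map $\theta\colon F\to F$ of that degree, with
\[
\theta(uv)=\theta(u)v+u\theta(v)\qquad\text{and}\qquad\theta(u^{(j)})=\theta(u)u^{(j-1)}\,.
\]
Its values on $X$ may be prescribed freely. It commutes with $\dd$ on the subalgebra $A\langle X_{\le n}\rangle$ if it does so on the set $X_{\le n}$.
\end{chunk}

\begin{lemma}
\label{powers}
Let $z\in(F\otimes_A\lambda)_2$ be a cycle whose class in $\pi_2(A;\lambda)$ is not zero. For each $j\ge0$ the cycle $z^{(j)}$ is not a boundary.
\end{lemma}

\begin{proof}
We have $(F\otimes_A\lambda)_2=\ext^2(\lambda X_1)\oplus\lambda X_2$. All elements of $\lambda X_1$ are cycles, so the first summand is the span of the products of cycles of degree $1$. Let $x$ be the component of $z$ in $\lambda X_2$, and let $\delta\colon\kappa X_3\to\kappa X_2$ be the differential of $F\otimes_A\kappa$ followed by the projection.

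If $x=(\delta\otimes\lambda)(t)$, then $z-\dd(t)$ lies in $\ext^2(\lambda X_1)$, contrary to the hypothesis. Hence there is a linear form $\gamma\colon\kappa X_2\to\kappa$ with $\gamma\delta=0$ and $c=(\gamma\otimes\lambda)(x)\ne0$.

We construct a $\Gamma$-derivation $\theta$ of degree $-2$ that commutes with $\dd$. Set $\theta(X_1)=0$, and for $v\in X_2$ let $\theta(v)\in A$ be a lifting of $\gamma(v)$. Take $v\in X_n$ with $n\ge3$, and assume that $\theta$ has been defined on the variables of lower degree. If $n=3$, then $\theta(\dd v)$ lies in $\fa$, because $\gamma\delta=0$. If $n>3$, then $\theta(\dd v)$ is a cycle of positive degree. In both cases it is a boundary in $F$, so we can choose $\theta(v)$ with $\dd\theta(v)=\theta(\dd v)$.

On $F\otimes_A\lambda$ the chain map $\theta$ satisfies $\theta(z)=c$, hence $\theta^j(z^{(j)})=c^j$. A non-zero element of $(F\otimes_A\lambda)_0=\lambda$ is not a boundary, so neither is $z^{(j)}$.
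\end{proof}

We write $K(\bsy;B)$ for the Koszul complex on a finite sequence $\bsy$ in $B$.

\begin{theorem}
\label{nonvanishing}
Let $\alpha\colon(A,\fa,\kappa)\to(B,\fb,\lambda)$ be a local homomorphism such that $\pi_2(\alpha)$ is not injective, and fix a set of generators of $\fb$. For every sufficiently large finite subset $\bsy$ of that set, the complex $K=K(\bsy;B)$ has the following property.

If $U$ is a $B$-module and $s$ is an integer, such that $\HH_i(K\otimes_BU)=0$ for $i<s$ and $\HH_s(K\otimes_BU)\otimes_B\lambda\ne0$, then
\[
\Tor^A_{s+2j}(\kappa,K\otimes_BU)\ne0\qquad\text{for all}\qquad j\ge0\,.
\]
\end{theorem}

\begin{proof}
Let $F$ be a Tate resolution of $\kappa$ over $A$. Let $G=B\langle Y\rangle$ be one of $\lambda$ over $B$, with $\dd(Y_1)$ the given set of generators. The augmentations define surjective morphisms of DG algebras with divided powers
\[
F\otimes_A\lambda\xleftarrow{\ \epsilon\ }F\otimes_AG\xrightarrow{\ \rho\ }\lambda\otimes_BG\,.
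\]
The map $\epsilon$ is a quasiisomorphism, and $\HH(\rho)\HH(\epsilon)^{-1}$ is the change of rings map. Choose a cycle $u$ in
\[
(F\otimes_AG)_2=(F\otimes_AB\langle Y_1\rangle)_2\oplus BY_2
\]
such that $\epsilon(u)$ represents a non-zero element of $\Ker\pi_2(\alpha)$.

We change $u$ by boundaries so as to move it into the first summand. The cycle $\rho(u)$ is the sum of a boundary and an element of $\ext^2(\lambda Y_1)$. Since $\rho$ is surjective, we may assume $\rho(u)\in\ext^2(\lambda Y_1)$. The component of $u$ in $BY_2$ then has coefficients in $\fb$, so it is equal to $\sum_i\dd(g_i)y_i$ with $g_i\in BY_1$ and $y_i\in Y_2$. After subtracting
\[
\dd\Big(\sum_ig_iy_i\Big)=\sum_i\dd(g_i)y_i-\sum_ig_i\dd(y_i)
\]
we have $u\in F\otimes_AB\langle Y_1\rangle$. Only finitely many variables occur in $u$, so $u\in F\otimes_AK$ once $\bsy$ is large enough.

Let $V\subseteq K\otimes_BU$ consist of the cycles of degree $s$ and all elements of higher degree. It is a DG $K$-submodule, and the inclusion is a quasiisomorphism. A surjection $\HH_s(V)\to\lambda$ defines a morphism $\eta\colon V\to\Sigma^s\lambda$ of DG $K$-modules. Pick a cycle $v\in V_s$ with $\eta(v)=1$. The chain map $F\otimes_A\eta$ sends the cycle $u^{(j)}(1\otimes v)\in F\otimes_AV$ to $\epsilon(u)^{(j)}$, which is not a boundary by Lemma \ref{powers}. Thus $\HH_{s+2j}(F\otimes_AV)\ne0$.
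\end{proof}

\begin{corollary}
\label{injective}
For a local homomorphism $\alpha\colon(A,\fa,\kappa)\to(B,\fb,\lambda)$ the map $\pi_2(\alpha)$ is injective in each of the following cases.
\begin{enumerate}[{\quad\rm(a)}]
\item Some $B$-module $U$ with $U\ne\fb U$ has $\Tor_i^A(\kappa,U)=0$ for all $i\gg0$.
\item $B$ is noetherian, and some finite $B$-module $M\ne0$ has $\Ext^i_A(\kappa,M)=0$ for all $i\gg0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume that $\pi_2(\alpha)$ is not injective, and choose $K$ as in the theorem.

(a) The theorem applies to $U$ with $s=0$. However, $K$ is a bounded complex of finite free $B$-modules, so $\Tor_i^A(\kappa,K\otimes_BU)=0$ for $i\gg0$. This is a contradiction.

(b) We may take for $\bsy$ a set of generators of $\fb$, say with $r$ elements. Let $E$ be the injective hull of $\lambda$ over $B$, and set $U=\Hom_B(M,E)$. The homology of $K\otimes_BU$ is annihilated by $\fb$. It is not zero, because $U$ has non-zero socle. The theorem thus applies to $U$ for some $s$. Matlis duality and self-duality of $K$ give
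\[
\Hom_B(K\otimes_BU,E)\cong\Sigma^{-r}(K\otimes_B\wh M)\simeq\Sigma^{-r}(K\otimes_BM)\,.
\]
By adjunction we get
\[
\Hom_B\big(\Tor_i^A(\kappa,K\otimes_BU),E\big)\cong\Ext_A^{i-r}(\kappa,K\otimes_BM)\,.
\]
The module on the right vanishes for $i\gg0$, which again contradicts the theorem.
\end{proof}

\section{Andr\'e-Quillen homology in degree one}
\label{Degree one}

\begin{chunk}
\label{facts}
We use the Jacobi-Zariski exact sequence \cite[(5.1)]{An1}, flat base change \cite[(4.54)]{An1}, and the following facts from \cite[Ch.~VI, VII, XV]{An1}.
\begin{enumerate}[{\quad\rm(a)}]
\item If $B=P/J$, then $\aq1BPN=J\otimes_PN$ for each $B$-module $N$. When $P$ is a polynomial ring over $Q$, on any set of variables, it follows that
\[
\aq1BQN=\Ker\big(J\otimes_PN\to\Omega_{P|Q}\otimes_PN\big)\,.
\]
\item If $\kappa\subseteq\lambda$ are fields, then $\aq n\lambda\kappa-=0=\aq n\lambda\BZ-$ for $n\ge2$. If $Q$ is a regular local ring with residue field $k$, then $\aq nkQ-=0$ for $n\ge2$.
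\item For a local ring $(A,\fa,\kappa)$ and an extension field $\lambda$ of $\kappa$ there is a natural isomorphism $\aq2\kappa A\lambda\cong\pi_2(A;\lambda)$.
\item A noetherian local algebra $(S,\fn,l)$ over a field $k$ is geometrically regular if and only if $\aq1Skl=0$.
\end{enumerate}
\end{chunk}

\begin{proposition}
\label{relative}
Let $\alpha\colon(A,\fa,\kappa)\to(B,\fb,\lambda)$ be a local homomorphism such that $\pi_2(\alpha)$ is injective. For every ring homomorphism $Q\to A$ the map
\[
\aq1AQ\lambda\longrightarrow\aq1BQ\lambda
\]
is injective.
\end{proposition}

\begin{proof}
By \ref{facts}(b), the Jacobi-Zariski sequences of $\BZ\to A\to\kappa$ and $\BZ\to B\to\lambda$ give a commutative diagram with exact rows
\[
\begin{CD}
0@>>>\aq2\kappa A\lambda@>>>\aq1A\BZ\lambda@>>>\aq1\kappa\BZ\lambda\\
@.@VVV@VVV@VVV\\
0@>>>\aq2\lambda B\lambda@>>>\aq1B\BZ\lambda@>>>\aq1\lambda\BZ\lambda
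\end{CD}
\]
The left vertical map is injective by \ref{facts}(c). The right one is injective because $\aq2\lambda\kappa\lambda=0$. Hence the middle one is injective.

For general $Q$, apply the Four Lemma to the diagram with exact rows
\[
\begin{CD}
\aq1Q\BZ\lambda@>>>\aq1A\BZ\lambda@>>>\aq1AQ\lambda@>>>\aq0Q\BZ\lambda\\
@|@VVV@VVV@|\\
\aq1Q\BZ\lambda@>>>\aq1B\BZ\lambda@>>>\aq1BQ\lambda@>>>\aq0Q\BZ\lambda
\end{CD}
\]
whose second vertical map has just been shown to be injective.
\end{proof}

The next observation replaces flat base change. It needs no Tor-independence.

\begin{lemma}
\label{onto}
Let $S$ and $\widetilde R$ be algebras over a ring $R$, and set $\widetilde S=S\otimes_R\widetilde R$. For every $\widetilde S$-module $N$ the map $\aq1SRN\to\aq1{\widetilde S}{\widetilde R}N$ is surjective.
\end{lemma}

\begin{proof}
Write $S=P/J$ with $P$ a polynomial ring over $R$, and set $\widetilde P=P\otimes_R\widetilde R$. The map $J\otimes_PN\to J\widetilde P\otimes_{\widetilde P}N$ is surjective, and the map $\Omega_{P|R}\otimes_PN\to\Omega_{\widetilde P|\widetilde R}\otimes_{\widetilde P}N$ is bijective. Now use \ref{facts}(a).
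\end{proof}

\section{Relative Frobenius of a local homomorphism}
\label{Local}

In this section $\vf\colon(R,\fm,k)\to(S,\fn,l)$ is a local homomorphism of noetherian local $\BF_p$-algebras. We keep the notation $A$, $\Phi$, $\fr$ of the Introduction, and write $\fm'$, $k'$, $l'$ for the copies of $\fm$, $k$, $l$ attached to $R'$ and $S'$.

\begin{chunk}
\label{localring}
Let $\iota\colon S\to A$ be the canonical map. The compositions $\Phi\iota$ and $\iota\Phi$ are the $q$th power maps of $S$ and of $A$. In particular, $a\in A$ is a unit if $\Phi(a)$ is one. Thus $A$ is a local ring and $\Phi$ is a local homomorphism. The residue field $\kappa$ of $A$ is a subfield of $l'$.

Set $A^*=\wh S\otimes_RR'=\wh S\otimes_SA$. This ring is flat over $A$, and $A^*\otimes_A\kappa=\kappa$ because $\fn$ annihilates $\kappa$.
\end{chunk}

\begin{proposition}
\label{vanishing}
If $\pi_2(\Phi)$ is injective, then $\aq1A{R'}{l'}=0$.
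\end{proposition}

\begin{proof}
Consider the natural maps
\[
\aq1SR{l'}\longrightarrow\aq1A{R'}{l'}\longrightarrow\aq1{S'}{R'}{l'}\,.
\]
The first is surjective by Lemma \ref{onto}, and the second is injective by Proposition \ref{relative}. Their composition is induced by the $q$th power maps of $R$ and $S$. Write $S=P/J$ with $P$ a polynomial ring over $R$. The $q$th power map of $P$ is compatible with those of $R$ and $S$, and sends $J$ into $J^2$. By \ref{facts}(a) the composition is zero, so the middle module is zero.
\end{proof}

\begin{chunk}
\label{cohen}
By \cite[(1.1), (1.5)]{AFH}, the map $R\to\wh S$ is a composition of local homomorphisms
\[
R\longrightarrow T\longrightarrow T/I=\wh S
\]
where $T$ is a complete noetherian local ring that is flat over $R$, and $\ov T=T/\fm T$ is regular with $\edim\ov T=\edim(S/\fm S)$. We fix such a factorization and set $B=T\otimes_RR'$. By \ref{localring}, applied to $R\to T$, the ring $B$ is local. We have $A^*=B/IB$.
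\end{chunk}

\begin{proposition}
\label{structure}
If $\aq1A{R'}{l'}=0$, then the following hold.
\begin{enumerate}[{\quad\rm(a)}]
\item The $k$-algebras $S/\fm S$ and $\ov T$ are geometrically regular.
\item $B=A^*$ and $I\subseteq\fr T$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Set $\ov S=S/\fm S$, so that $A\otimes_{R'}k'=\ov S\otimes_kk'$. Lemma \ref{onto} gives the first equality below, and flat base change gives the isomorphism:
\[
0=\aq1{\ov S\otimes_kk'}{k'}{l'}\cong\aq1{\ov S}kl\otimes_ll'\,.
\]
By \ref{facts}(d) the algebra $\ov S$ is geometrically regular, and hence so is its completion $\wh S/\fm\wh S$. The surjection $\ov T\to\wh S/\fm\wh S$ is a map of regular local rings of equal embedding dimension, so it is bijective. This proves (a), and shows $I\subseteq\fm T$.

(b) By \ref{localring} and flat base change we have $\aq1{A^*}A{l'}=0$. The Jacobi-Zariski sequence of $R'\to A\to A^*$ therefore gives $\aq1{A^*}{R'}{l'}=0$. That of $R'\to B\to A^*$ then shows that differentiation defines an injective map
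\[
IB\otimes_Bl'\longrightarrow\Omega_{B|R'}\otimes_Bl'\,.
\]
This map is zero, because $IB\subseteq\fm'B$. The ideal $IB$ is finitely generated, so Nakayama's Lemma yields $IB=0$. As $T$ is flat over $R$ and $\fr=\Ker(R\to R')$, the kernel of $T\to B$ is $\fr T$. Thus $I\subseteq\fr T$.
\end{proof}

We record two standard facts for the last step of the proof.

\begin{chunk}
\label{koszul}
Let $C$ be a complex of $T$-modules with each $\HH_i(C)$ finite, and let $\bsx$ be a finite sequence in the maximal ideal of $T$. If $K(\bsx;T)\otimes_TC$ has bounded homology, then so does $C$.

Indeed, for a single element $x$ the module $\HH_i(C)/x\HH_i(C)$ embeds in $\HH_i(K(x;T)\otimes_TC)$. Now use Nakayama's Lemma and induction.
\end{chunk}

\begin{chunk}
\label{faithful}
Let $N$ be a finite $T$-module with $\Supp_TN=\Spec T$. If $\ov T\lot_TN$ or $\RHom_T(\ov T,N)$ has bounded homology, then $N$ is faithful.

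Indeed, $l$ has a finite free resolution over $\ov T$, so $l\lot_TN$ or $\RHom_T(l,N)$ has bounded homology. Hence $N$ has finite projective dimension or finite injective dimension. Let $\fp$ be an associated prime of $T$. As $T_\fp$ has depth zero, the formulas of Auslander-Buchsbaum and of Bass \cite[(1.3.3), (3.1.17)]{BH} show that the non-zero finite $T_\fp$-module $N_\fp$ is free or injective. In the second case it is a sum of copies of the injective hull of the residue field, so it is faithful in both cases. The annihilator of $N$ thus vanishes at every associated prime of $T$, and so is zero.
\end{chunk}

\begin{proof}[Proof of Theorem {\em II}]
By Corollary \ref{injective} the map $\pi_2(\Phi)$ is injective, so Propositions \ref{vanishing} and \ref{structure} apply. Thus $S/\fm S$ is geometrically regular over $k$, and $\wh S/\fr\wh S=T/\fr T$. This ring is flat over $R/\fr$, hence so is $S/\fr S$.

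To show that $\vf$ is flat it suffices to prove $I=0$. Note that $I$ is nilpotent, because it is contained in $\fr T$.

In case (a) we have $\fr=0$, so $I=0$.

In case (b) the complex $\ov T\lot_T\wh S\simeq k\lot_R\wh S$ has bounded homology. As $I$ is nilpotent, \ref{faithful} applies to $N=\wh S$ and gives $I=0$.

In case (c) the $T$-module $N=M\otimes_S\wh S$ has support $\Spec T$ and is annihilated by $I$. It remains to verify the boundedness hypothesis in \ref{faithful}.

Let $\Psi\colon B\to T'$ be the relative Frobenius homomorphism of $R\to T$, and set $\ov B=B/\fm'B=\ov T\otimes_kk'$. The map $\ov B\to\ov T{}'$ is the relative Frobenius homomorphism of the regular map $k\to\ov T$. It is faithfully flat by (C), so $\ov B$ is a noetherian regular local ring. Let $\bsy\subseteq B$ lift a regular system of parameters of $\ov B$; then $\kappa\simeq K(\bsy;B)\otimes_B\ov B$. Both $B$ and $T'$ are flat over $R'$, so $\ov B\lot_BT'\simeq\ov T{}'$. Therefore
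\[
\kappa\lot_BT'\simeq K(\Psi(\bsy);T')\otimes_{T'}\ov T{}'\,.
\]
Since $B=A^*$, we can view $T'$ as an $A$-algebra, compatibly with its map to $\wh S{}'$. By \ref{localring} we have $\kappa\lot_AT'\simeq\kappa\lot_BT'$.

Let $K$ be the Koszul complex on a finite set of generators of $\fn$, and lift these generators to a sequence $\bsx$ in $T$. The natural map $K\otimes_SM\to K(\bsx;T)\otimes_TN$ is a quasiisomorphism. Identify the rings $T'$ and $T$, and set $L=K(\Psi(\bsy),\bsx;T)$. Associativity and adjunction now give
\begin{align*}
\kappa\lot_A(K\otimes_SM)'&\simeq L\otimes_T(\ov T\lot_TN)\,,\\
\RHom_A\big(\kappa,(K\otimes_SM)'\big)&\simeq\Sigma^{-r}L\otimes_T\RHom_T(\ov T,N)\,,
\end{align*}
where $r$ is the length of $\bsy$. By the hypothesis on $M$, one of the complexes on the left has bounded homology. By \ref{koszul}, so does $\ov T\lot_TN$ or $\RHom_T(\ov T,N)$.
\end{proof}

\begin{remark}
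Apart from case (c), the proof used only the injectivity of $\pi_2(\Phi)$. By Theorem \ref{nonvanishing}, this holds whenever some $S$-module $M$ with $M\ne\fn M$, finite or not, has $\Tor_i^A(\kappa,M')=0$ for $\edim S+2$ consecutive values of $i\ge0$. Indeed, if $K$ is the Koszul complex on a minimal set of generators of $\fn$, then $\Tor^A_{2j}(\kappa,(K\otimes_SM)')=0$ for some $j\ge0$.
\end{remark}

\section{Descent of the complete intersection property}
\label{Descent}

In this section there is no restriction on the characteristic. We write $L_{S|R}$ for the cotangent complex, so that $\aq nSRN=\HH_n(L_{S|R}\lot_SN)$.

\begin{chunk}
\label{torsion}
We need the following consequence of \cite[Theorem C]{BI}. Let $Q\to(P,\fp,k)$ be a surjective homomorphism of noetherian local rings, of finite projective dimension. If the composition products satisfy
\[
\Ext_P^n(k,k)\cdot\Ext_P^1(L_{P|Q},k)=0\qquad\text{for all}\qquad n\gg0\,,
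\]
then the kernel of $Q\to P$ is generated by a regular sequence. The statement in \cite{BI} asks only for annihilation by the Hochschild cohomology of $P$ over $Q$ with coefficients in $k$, in high degrees; that algebra acts through $\Ext_P(k,k)$.

As in \cite{BI}, we verify this condition by factoring classes through a complex of finite homological dimension.
\end{chunk}

\begin{theorem}
\label{descent}
Let $(R,\fm,k)\to(S,\fn,l)$ be a local homomorphism, where $R$ is noetherian and $S$ is an arbitrary local ring. Assume that for all $n\gg0$ one has $\Tor_n^R(k,S)=0$, and $\aq nS\BZ-=0$ on the category of $S/\fm S$-modules. Then $R$ is complete intersection.
\end{theorem}

\begin{proof}
The complex of $S$-modules $k\lot_RS$ has finitely many non-zero homology modules, each annihilated by $\fm$. Hence the complex
\[
k\lot_RL_{S|\BZ}\simeq(k\lot_RS)\lot_SL_{S|\BZ}
\]
has bounded homology. Taking $k$-duals, we get $\Ext^n_R(L_{S|\BZ},k)=0$ for $n\gg0$.

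By Corollary \ref{injective}(a) and Proposition \ref{relative}, the composition
\[
\aq1R\BZ k\longrightarrow\HH_1(k\lot_RL_{S|\BZ})\longrightarrow\aq1S\BZ l
\]
is injective. The first map is thus injective, so its $k$-dual
\[
\Ext^1_R(L_{S|\BZ},k)\longrightarrow\Ext^1_R(L_{R|\BZ},k)
\]
is surjective. It follows that $\Ext^n_R(k,k)\cdot\Ext^1_R(L_{R|\BZ},k)=0$ for $n\gg0$.

Choose a surjection $Q\to\wh R$ with $Q$ a regular local ring. We have $\aq n{\wh R}Rk=0$ for all $n$, by flat base change. From \ref{facts}(b) and the Jacobi-Zariski sequence of $\BZ\to Q\to k$ we get $\aq nQ\BZ k=0$ for $n\ge2$. Therefore the composition
\[
\aq nR\BZ k\longrightarrow\aq n{\wh R}\BZ k\longrightarrow\aq n{\wh R}Qk
\]
is bijective for $n\ge3$. The dual maps
\[
\Ext^n_{\wh R}(L_{\wh R|Q},k)\longrightarrow\Ext^n_R(L_{R|\BZ},k)
\]
are then bijective for $n\ge3$, and in all degrees they commute with the action of $\Ext_{\wh R}(k,k)\cong\Ext_R(k,k)$. We conclude that $\Ext^n_{\wh R}(k,k)$ annihilates $\Ext^1_{\wh R}(L_{\wh R|Q},k)$ for $n\gg0$. By \ref{torsion}, the ring $R$ is complete intersection.
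\end{proof}

\section{Global results}
\label{Global}

\begin{chunk}
\label{localization}
Let $\vf\colon R\to S$ be a homomorphism of noetherian $\BF_p$-algebras. For $\fn\in\Spec S$, set $\fm=\vf^{-1}(\fn)$. The relative Frobenius homomorphism of $R_\fm\to S_\fn$ is the map $A_\fa\to S'_\fn$, where $\fa=\Phi^{-1}(\fn)$. Indeed, its source is the localization $S_\fn\otimes_SA$ of $A$, and is local by \ref{localring}. An $A_\fa$-module has the same flat dimension over $A$ and over $A_\fa$, and similarly for injective dimension.
\end{chunk}

\begin{proof}[Proof of Theorem {\em I}]
The implication (i)$\implies$(ii) is part of (C), and (ii)$\implies$(iii) is clear. For (iii)$\implies$(iv), take $M=S$.

Assume (iv). By \ref{localization}, for each $\fn\in\Spec S$ case (c) of Theorem II applies to the map $R_\fm\to S_\fn$ and the module $M_\fn$. Thus each of these local maps is flat with geometrically regular closed fiber, which means that $\vf$ is regular.
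\end{proof}

Dumitrescu and Ionescu \cite{DI} prove the local form of the next result when $\vf$ is flat and $A$ is noetherian.

\begin{corollary}
The $A$-module $S'_\fn$ has finite injective dimension for every $\fn\in\Spec S$ if and only if $\vf$ is regular and $S$ is Gorenstein.
\end{corollary}

\begin{proof}
By Theorem I either condition implies that $\vf$ is regular and $\Phi$ is flat, so assume this. Each map $A_\fa\to S'_\fn$ is then faithfully flat. It follows that $A_\fa$ is noetherian, and that $S'_\fn$ has finite injective dimension over it if and only if $A_\fa$ is Gorenstein. Both $A_\fa$ and $S'_\fn$ are flat over $R'_\fm$. The closed fiber of the second ring is regular, hence by flat descent so is that of the first. The three local rings are therefore Gorenstein simultaneously.
\end{proof}

\begin{proof}[Proof of Theorem {\em III}]
If (i) holds, then $\aq nR\BZ-=0$ for $n\ge2$ by \cite[(1.2)]{Av4}, so (ii) holds with $S=R$. If, in addition, $R$ is $p$-adically complete, then it is quasisyntomic in the sense of \cite[\S4]{BMS}. It is proved there that every quasisyntomic ring has a quasisyntomic cover by a quasiregular semiperfectoid ring. Such a cover is $p$-completely faithfully flat by definition, so (iii) holds.

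Conversely, let $S$ be an $R$-algebra as in (ii) or (iii), and let $\fm$ be a maximal ideal of $R$. In case (iii) we have $p\in\fm$. In both cases $S\ne\fm S$, and $\Tor_n^R(R/\fm,S)=0$ for $n>0$.

Furthermore, $\aq nS\BZ-$ vanishes on $S/\fm S$-modules for $n\gg0$. In case (ii) this is part of the hypothesis. In case (iii) the ring $S$ is quasisyntomic, so $\aq nS{\BZ_p}N=0$ for $n\ge2$ and all $S/pS$-modules $N$. For such modules $\aq n{\BZ_p}\BZ N=0$ for all $n$, by flat base change, and hence $\aq nS\BZ N\cong\aq nS{\BZ_p}N$.

Choose a prime ideal $\fn$ of $S$ containing $\fm S$. Theorem \ref{descent}, applied to $R_\fm\to S_\fn$, shows that $R_\fm$ is complete intersection. This property localizes \cite{Av1}, so $R$ is locally complete intersection.
\end{proof}

\end{document}
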